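\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\underline{u}}

\begin{document}

\title[Rigidity of transition semi-waves]{Rigidity of transition semi-waves of reaction diffusion equations with free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the transition semi-waves of
\[
u_t=u_{xx}+f(t,x,u)\ \ (x<h(t)),\quad u(t,h(t))=0,\quad h'(t)=-\mu u_x(t,h(t))
\]
which connect a bounded, uniformly positive state $p$ and $0$. We prove that two bounded transition semi-waves either coincide or are strictly ordered if $f$ and $p$ are independent of $x$, or are independent of $t$, or if $f/u$ is nonincreasing in $u$. In the first two cases there is no assumption on the sign of $f$, on the stability of $p$, or on the recurrence of the medium. In particular, in homogeneous, time almost periodic and space almost periodic media, every bounded transition semi-wave is a semi-wave, whatever the type of the nonlinearity.

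In monostable media we construct a transition semi-wave through each point of the plane, and show that a bounded entire solution is a transition semi-wave if and only if $h(-\infty)=-\infty$. This yields semi-waves in space-time periodic KPP-Fisher media. Finally, an example shows that ordering and uniqueness both fail for general $f(t,x,u)$.
\end{abstract}

\maketitle

\section{Introduction}

Du and Lin \cite{DLin} proposed to model an invasion by a reaction diffusion equation whose front obeys the Stefan condition. For a single front, the entire solutions of the model satisfy
\begin{equation}\label{P}
\left\{
\begin{aligned}
&u_t=u_{xx}+f(t,x,u),&&t\in\R,\ x<h(t),\\
&u(t,h(t))=0,\quad h'(t)=-\mu u_x(t,h(t)),&&t\in\R,
\end{aligned}
\right.
\end{equation}
where $\mu>0$. The analogue of a traveling wave is called a semi-wave. For monostable, bistable and combustion nonlinearities $f(u)$, semi-waves were studied by Du and Lou \cite{DLou}. For KPP-Fisher nonlinearities they were constructed in time periodic \cite{DGP}, space periodic \cite{DLiang}, time almost periodic \cite{LLS} and space almost periodic \cite{L} media.

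Following the theory of transition waves of Berestycki and Hamel \cite{BH}, Liang and Zhou \cite{LZ} introduced a notion which makes sense in any medium.

\begin{defn}
Let $p$ be a positive solution of $u_t=u_{xx}+f(t,x,u)$ in $\R^2$. A positive entire solution $(u,h)$ of \eqref{P} is a \emph{transition semi-wave connecting $p$ and $0$} if
\[
\lim_{y\to-\infty}\ \sup_{t\in\R}|u(t,h(t)+y)-p(t,h(t)+y)|=0 .
\]
\end{defn}

The main result of \cite{LZ} states that a bounded transition semi-wave is a semi-wave in three cases. In the first, $f=f(u)$, $p=1$, $f'(1)<0$, $f<0$ on $(1,\infty)$, and a semi-wave is assumed to exist. In the other two, $f=u(c(t)-u)$ or $f=u(a(x)-u)$, where $c$ is almost periodic with positive mean and $a$ is almost periodic and positive. The last case rests on \cite[Theorem 1.1]{L}. For $f=f(x,u)$ decreasing in $u$ near and above $p$, \cite[Theorem 3.1]{LZ} also compares waves whose free boundaries stay at bounded distance from straight lines.

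Recently, Du and Ma \cite{DM} went beyond the KPP-Fisher class. For time periodic monostable $f(t,u)$ with a linearly stable state $1$, they proved that there is exactly one time periodic semi-wave, and that spreading solutions converge to it. In space-time periodic media, Ding, Du and Liang \cite{DDL} obtained the spreading speed without semi-waves, noting that these seem hard to construct by the earlier methods. We know of no later construction.

We show that the rigidity found in \cite{LZ} holds in much greater generality. The regularity assumed of $f$ is specified in Section 2.

\medskip
\noindent{\bf Main result}

{\it Let $0<\inf p\le\sup p<\infty$, and assume one of the following:
\begin{enumerate}
\item[(H1)] $f$ and $p$ are independent of $x$;
\item[(H2)] $f$ and $p$ are independent of $t$;
\item[(H3)] $f(t,x,u)/u$ is nonincreasing in $u>0$.
\end{enumerate}
Then two bounded transition semi-waves connecting $p$ and $0$ either coincide or are strictly ordered, with disjoint free boundaries. For general smooth $f(t,x,u)$ this is false, even in the monostable class.}

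\medskip
Thus a wave is determined by one point of its free boundary, and it inherits the symmetries and the recurrence of the medium. The three cases of \cite{LZ} follow, without their sign, stability, existence and boundedness assumptions, and with an arbitrary nonlinearity in place of the logistic one (for arbitrary $f(x,u)$ we keep boundedness). In monostable media we also prove existence and a Liouville theorem. Under (H1), (H2) or (H3), the profile is then a continuous function of the medium seen from the front. This is Matano's notion of a traveling wave \cite{M2}; for the Cauchy problem, compare Nadin's critical waves \cite{N}. In space-time periodic media the waves are governed by a circle map. A related reduction of bistable fronts to circle flows, for large and small periods, is due to Ding, Liang and Xu \cite{DLX}.

The proof has two main ideas. First, if two waves cross, one nodal domain of their difference shields another from a free boundary at all earlier times. This reduces the question to a Dirichlet problem in a given domain. Second, the existence of a wave forces $p$ to be weakly stable, and this suffices for a maximum principle in a domain that moves with positive speed. Under (H2) we obtain the stability by comparing the energy of $u$ with that of its monotone envelope in time.

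Several tools are classical. Nodal domain arguments go back to Matano \cite{M1}, and energy methods for fronts to Fife and McLeod \cite{FM}. Moving planes and sliding \cite{BN} were applied to waves and semi-waves in \cite{BH,DGP,LZ,DM}. Semi-waves were obtained as limits of solutions with steep initial data in \cite{L}.

Section 2 contains the statements and Section 3 the basic properties of transition semi-waves. The ordering theorem is proved in Section 4 and its consequences in Section 5. Section 6 gives two examples.

\section{Preliminary: Definitions, notations and results}

Throughout, $\alpha\in(0,1)$ and $f:\R^2\times[0,\infty)\to\R$ satisfies
\begin{enumerate}
\item[(F)] $f(t,x,0)=0$; for every $M>0$, $\sup_{u\le M}\|f(\cdot,\cdot,u)\|_{C^{\alpha/2,\alpha}(\R^2)}<\infty$ and $f_u$ is bounded and uniformly continuous on $\R^2\times[0,M]$.
\end{enumerate}
This is the standing assumption of \cite{LZ} together with the uniform continuity of $f_u$, which holds in the three cases treated there. The letter $p$ denotes a solution in $\R^2$ with $0<\inf p\le\sup p<\infty$.

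Write $\Omega_h=\{(t,x):x<h(t)\}$. Solutions of \eqref{P} are positive and classical in $\Omega_h$, with $h\in C^1$ and with $u,u_x$ continuous up to the free boundary. Hopf's lemma gives $h'>0$. We extend $u$ by zero when convenient, and say that $(u,h)$ \emph{passes through} $(\tau,\xi)$ if $h(\tau)=\xi$. The \emph{profile} $v(t,y)=u(t,h(t)+y)$, $y\le0$, solves
\begin{equation}\label{V}
v_t=v_{yy}+h'v_y+f(t,h(t)+y,v),\quad v(t,0)=0,\quad h'=-\mu v_y(t,0).
\end{equation}
Let $\sigma_{\tau,\xi}$ denote the translation $(t,x)\mapsto(t+\tau,x+\xi)$ of the arguments of a function.

\begin{theorem}\label{T1}
Assume (H1), (H2) or (H3). Every bounded transition semi-wave connecting $p$ and $0$ satisfies $u<p$. If $(u_1,h_1)$ and $(u_2,h_2)$ are two distinct such waves, then, after relabeling,
\[
h_1<h_2\ \text{ in }\R,\qquad u_1<u_2\ \text{ in }\overline{\Omega}_{h_1}.
\]
Under (H1), every transition semi-wave connecting $p$ and $0$ is bounded, strictly decreasing in $x$, and unique up to a translation in $x$. Under (H2), a bounded one is strictly increasing in $t$ and unique up to a translation in $t$.
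\end{theorem}

Below, almost periodicity of $f$ is uniform for $u$ in bounded sets, and that of $v$ is uniform for $y\le0$.

\begin{theorem}\label{T2}
Let $(u,h)$ be a transition semi-wave connecting $p$ and $0$.
\begin{enumerate}
\item If $f=f(u)$ and $p$ is constant, then $h(t)=ct+h(0)$ and $u=q(h(t)-x)$, where $(c,q)$ is the unique solution of
\[
q''-cq'+f(q)=0,\quad q>0\ \text{ in }(0,\infty),\quad q(0)=0,\quad q(\infty)=p,\quad \mu q'(0)=c .
\]
\item If (H1) holds and $f,p$ are almost periodic (resp.\ $T$-periodic) in $t$, then so are $h'$ and $v$.
\item If (H2) holds, $u$ is bounded and $f,p$ are almost periodic (resp.\ $L$-periodic) in $x$, then so are $h'(h^{-1}(\xi))$ and $v(h^{-1}(\xi),y)$ as functions of $\xi$.
\end{enumerate}
\end{theorem}

\begin{rem}
If $f\le\delta u(M-u)$ for some $\delta,M>0$, every entire solution is bounded. Indeed, $M+\delta^{-1}(t-s)^{-1}+6\delta^{-1}(x-r)^{-2}$ is an upper solution in $\{t>s,\ x>r\}$, and we let $s,r\to-\infty$. So boundedness is superfluous in all three cases of \cite{LZ}.
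\end{rem}

We turn to existence. Let $\mathcal H(f)$ be the closure of the set of translates of $f$ for locally uniform convergence. It is compact by (F). We call $f$ \emph{monostable} if the following hold.
\begin{enumerate}
\item[(M1)] There are $m,M>0$ and a bounded Lipschitz function $A(t)$ such that $f_u(t,x,0)\ge2m+A'(t)$ a.e.\ and $f(t,x,M)\le0$.
\item[(M2)] For each $g\in\mathcal H(f)$, the equation $u_t=u_{xx}+g(t,x,u)$ has at most one bounded solution in $\R^2$ with positive infimum.
\end{enumerate}
Such a solution then exists (see Section 5), and we denote it by $p_g$.

The first condition in (M1) holds if $\inf f_u(t,x,0)>0$. It also holds if $f_u(t,x,0)\ge c(t)$, where $c$ is almost periodic with positive mean. To see this, take $A(t)=T^{-1}\int_0^T\int_{t+r}^tc(s)\,ds\,dr$ with $T$ large; this device is used in \cite{NR}. For the nonlinearities of \cite{DM}, (M2) follows by comparison with ordinary differential equations. It also holds for $f=u(a(t,x)-b(t,x)u)$ with $\inf b>0$. Indeed, if $\gamma=\sup p_1/p_2>1$, then in a limit of translates $\gamma p_2-p_1\ge0$ vanishes at a point where $(\partial_t-\partial_{xx})(\gamma p_2-p_1)=\gamma(\gamma-1)bp_2^2>0$, which is impossible.

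\begin{theorem}\label{T3}
Let $f$ be monostable.
\begin{enumerate}
\item Through each point of $\R^2$ passes a bounded transition semi-wave connecting $p_f$ and $0$.
\item A bounded entire solution is a transition semi-wave connecting $p_f$ and $0$ if and only if $h(-\infty)=-\infty$.
\end{enumerate}
Assume further that $f$ is independent of $x$, or of $t$, or satisfies (H3).
\begin{enumerate}
\setcounter{enumi}{2}
\item The wave in (1) is unique. There is a continuous map $\Psi:\mathcal H(f)\to C^1_{loc}((-\infty,0])$ such that all these waves satisfy
\[
v(t,\cdot)=\Psi(\sigma_{t,h(t)}f),\qquad h'(t)=G(t,h(t)),
\]
where $G(\tau,\xi)=-\mu\Psi(\sigma_{\tau,\xi}f)'(0)$. Every bounded solution defined for $t>0$ satisfies $v(t,\cdot)-\Psi(\sigma_{t,h(t)}f)\to0$ in $C^1_{loc}$ as $t\to+\infty$.
\item If $f$ is $T$-periodic in $t$ and $L$-periodic in $x$, there are $c,C>0$ such that $|h(t)-h(s)-c(t-s)|\le C$ for all these waves. If $cT/L=j/k$ with $j,k\in\mathbb N$, one of them satisfies $u(t+kT,x+jL)=u(t,x)$.
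\end{enumerate}
\end{theorem}

In particular, $\Psi(\sigma_{\tau,\xi}f)$ and $G(\tau,\xi)$ are periodic, or almost periodic, in $(\tau,\xi)$ whenever $f$ is. We do not address existence outside the monostable class.

\section{Properties of transition semi-waves}

We use the standard parabolic maximum principles, Harnack inequality, and $L^q$ and Schauder estimates \cite{Lieb}. The letter $K>0$ denotes a bound for $|f_u|$ on the relevant bounded range of $u$.

\subsection{Estimates and comparison}

\begin{lemma}\label{barrier}
Given $R,B,K,\delta>0$, there is $\kappa>0$ with the following property. Let $z\ge0$ be continuous on $(-\infty,t_1]\times[0,R]$. Assume that $z_t\ge z_{rr}+bz_r-Kz$ at interior points where $z<\delta$, with $|b|\le B$, and that $z(\cdot,R)\ge\delta$. Then $z(t,r)\ge\kappa r$.
\end{lemma}

\begin{proof}
Let $N>0$ solve $N^2=BN+K$, and put $\phi(r)=\delta(e^{Nr}-1)/(e^{NR}-1)$. Then $\phi-\delta e^{-K(t-s)}$ is a lower solution which lies below $z$ on the parabolic boundary of $[s,t_1]\times[0,R]$. Letting $s\to-\infty$ gives $z\ge\phi\ge\phi'(0)r$.
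\end{proof}

We use the lemma in both orientations. For example, if $z\ge0$ is such an upper solution in $\R\times(-\infty,0]$ and $\inf z(\cdot,0)>0$, then $\inf z>0$ on every strip $\R\times[-R,0]$.

The next proposition is essentially \cite[Propositions 3.1 and 3.3]{LZ}. We include a proof because its barrier is needed later.

\begin{prop}\label{est}
If $(u,h)$ is an entire solution with $u\le M$, then
\begin{equation}\label{apriori}
\|v\|_{C^{1+\alpha/2,2+\alpha}}+\|h'\|_{C^{\alpha/2}}\le C,
\end{equation}
where $C$ depends only on $M$, $\mu$ and the bounds in (F). If it is a transition semi-wave connecting $p$ and $0$, there are $\kappa,c_0>0$ such that
\begin{equation}\label{lower}
v(t,y)\ge\kappa\min\{|y|,1\},\qquad h'\ge c_0 ,
\end{equation}
and $(u-p)_t$, $(u-p)_x$ tend to zero uniformly as $x-h(t)\to-\infty$.
\end{prop}

\begin{proof}
For $N\ge\sqrt K$ put
\begin{equation}\label{vbar}
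\bar v_N(y)=M\bigl(1-(1+Ny)_+^2\bigr),\qquad y\le0 .
\end{equation}
On $(-1/N,0)$ we have $\bar v_N'\le0$ and $-\bar v_N''\ge KM$. So $\bar v_N$ is an upper solution of \eqref{V} there, for any drift $h'\ge0$. The same holds for $\bar v_N+Me^{-N^2(t-s)}(2-(1+Ny)^2)$, which lies above $v$ on the parabolic boundary of $(s,\infty)\times(-1/N,0)$. Letting $s\to-\infty$ gives $v\le\bar v_N$, hence $h'\le2\mu MN$. The $L^q$ estimates now bound $v_y$, and so $h'$, in H\"older spaces. The Schauder estimates then give \eqref{apriori}.

For a transition semi-wave, $v\ge\frac12\inf p$ when $y\le-R$ and $R$ is large. So \eqref{lower} follows from Lemma \ref{barrier}. The last assertion follows by interpolation.
\end{proof}

If the solution is defined only for $t\ge s$ and $v(s,\cdot)\le\bar v_N$, the same proof gives \eqref{apriori} for $t\ge s+\tau$, for each $\tau>0$.

Let $(u,h)$ be a bounded transition semi-wave and $(t_n)$ any sequence. Translate $f,p,u,h$ so that $(t_n,h(t_n))$ becomes the origin. A subsequence converges locally uniformly, together with $f_u$, $h'$, $v_t$ and $v_y$. The limit is a transition semi-wave of the limit equation, with the same constants and the same rate of convergence as $y\to-\infty$. Each of (H1)--(H3) is preserved. We call this a \emph{limit along $(t_n)$}.

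The next lemma localizes the $L^1$ contraction of the Stefan problem to a nodal domain.

\begin{lemma}\label{nodal}
Let $(u_1,h_1)$, $(u_2,h_2)$ be solutions satisfying \eqref{apriori} for $s\le t\le t_0$, extended by zero to $S=[s,t_0]\times\R$. Then every connected component $D$ of $\{u_2>u_1\}\cap S$ meets $\{t=s\}$. In particular, if $u_2\le u_1$ at time $s$, then $u_2\le u_1$ in $S$.
\end{lemma}

\begin{proof}
Put $w=u_2-u_1$. It vanishes on the relative boundary of $D$, so $w\mathbf 1_D$ is Lipschitz. Let $D_t$ be the section of $D$ at time $t$. Then $I(t)=\int_{D_t}we^x\,dx$ is Lipschitz, and for a.e.\ $t$
\[
I'(t)=\int_{D_t}w_te^x\,dx\le\int_{D_t}(w_{xx}+Kw)e^x\,dx ,
\]
where $w_{xx}$ is the pointwise derivative off $x=h_1(t)$.

The set $J=\{t:(t,h_1(t))\in D\}$ is a union of components of $\{h_1<h_2\}$. Hence $n=(e^{h_2}-e^{h_1})\mathbf 1_J$ is Lipschitz, and $n'=(h_2'e^{h_2}-h_1'e^{h_1})\mathbf 1_J$ a.e.

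Integrate by parts twice on each interval of $D_t$. At a finite endpoint, $w=0$ and the boundary term is nonpositive. If $t\in J$, one interval contains $h_1(t)$ and ends at $h_2(t)$. By the Stefan conditions, these two points contribute
\[
w_x(h_2-)e^{h_2}+\bigl(w_x(h_1-)-w_x(h_1+)\bigr)e^{h_1}=-n'/\mu .
\]
Thus $(I+n/\mu)'\le(K+1)I$. If $D$ misses $\{t=s\}$, then $I(s)=n(s)=0$. Gronwall's inequality gives $I\equiv0$, which is absurd.
\end{proof}

\subsection{A maximum principle behind the front}

Let $(u,h)$ be a bounded transition semi-wave connecting $p$ and $0$, with $h'\ge c_0>0$. Put
\[
a(t,x)=f_u(t,x,p(t,x)),\qquad \eta=c_0^2/16 .
\]
Fix $\theta\in(0,\inf p)$ such that $|f_u(t,x,r)-a(t,x)|\le\eta$ whenever $|r-p(t,x)|\le\theta$. Define
\[
\Lambda(t)=\sup\Bigl\{\int\bigl(a(t,x)\varphi^2-\varphi_x^2\bigr)dx:\ \varphi\in H_0^1(-\infty,h(t)),\ \|\varphi\|_{L^2}=1\Bigr\},
\]
and consider the condition
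\begin{equation}\label{S}
\limsup_{s\to-\infty}\frac1{|s|}\int_s^0\Lambda(t)\,dt\le2\eta .
\end{equation}

\begin{lemma}\label{MP}
Assume \eqref{S}. Let $R\ge0$, and let $w_1,w_2$ solve $w_t=w_{xx}+f(t,x,w)$ in $\{t\le t_0,\ x\le h(t)-R\}$, with bounded $C^{1,2}$ norms. Suppose that $w_1\le w_2$ on $x=h(t)-R$, and that $p-\theta\le w_2<w_1\le p+\theta$ wherever $w_1>w_2$. Then $w_1\le w_2$.
\end{lemma}

\begin{proof}
Let $Z=(w_1-w_2)_+e^{c_0(x-h(t))/2}$. Integration by parts gives
\[
\frac12\frac d{dt}\int Z^2\le\int\Bigl[-Z_x^2+\Bigl(a+\eta+\frac{c_0^2}4-\frac{c_0h'}2\Bigr)Z^2\Bigr]\le(\Lambda(t)-3\eta)\int Z^2 .
\]
Since $\int Z^2$ is bounded, we may integrate from $s$ to $t$ and let $s\to-\infty$. By \eqref{S}, $Z\equiv0$.
\end{proof}

\begin{lemma}\label{stable}
Assume (H1) or (H2), and $u\le p$. Then \eqref{S} holds. Under (H2), moreover, the largest Dirichlet eigenvalue $\lambda_I$ of $\partial_{xx}+a$ is nonpositive on every bounded interval $I$.
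\end{lemma}

\begin{proof}
Put $w=p-u\ge0$. Since $w=p$ on the free boundary, Lemma \ref{barrier} shows that $w$ has a positive infimum on every strip $-R\le x-h(t)\le0$. Given $\eps>0$, choose $R$ such that
\[
w_t\ge w_{xx}+(a-\eps)w\qquad\text{for }x\le h(t)-R .
\]

Under (H1), $\Lambda(t)=a(t)$. Fix $\ell>0$. The interval $(h(s)-R-\ell,h(s)-R)$ stays in the above region for $t\ge s$. On this interval, comparison gives
\[
w(t,x)\ge\delta\sin\frac{\pi(h(s)-R-x)}{\ell}\,\exp\int_s^t\Bigl(a-\eps-\frac{\pi^2}{\ell^2}\Bigr),
\]
with $\delta>0$ independent of $s$. As $w$ is bounded, $\int_s^0a\le C+(\eps+\pi^2/\ell^2)|s|$ for $s<0$. This gives \eqref{S}, because $\eps$ and $\ell$ are arbitrary.

Under (H2), let $\varphi_I>0$ be the principal eigenfunction on $I$. For large $s$, the interval $I$ lies in the above region. Hence $w\ge\delta e^{(\lambda_I-\eps)(t-s)}\varphi_I$ for $t\ge s$ and some $\delta>0$. So $\lambda_I\le\eps$. It follows that $\lambda_I\le0$ and $\Lambda\le0$.
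\end{proof}

\section{Proof of Theorem \ref{T1}}

\subsection{The bound $u<p$}

\begin{prop}\label{below}
Let $(u,h)$ be a transition semi-wave connecting $p$ and $0$. Assume either (H1), or that $u$ is bounded and (H2) or (H3) holds. Then $u<p$.
\end{prop}

By the strong maximum principle, it suffices to prove $u\le p$.

\begin{proof}[Proof under (H1)]
We first show that $h(-\infty)=-\infty$, without assuming that $u$ is bounded. Choose $R$ such that $u\ge\delta:=\frac12\inf p$ for $x\le h(t)-R$. Take $\kappa$ from Lemma \ref{barrier} with $B=1$, and fix $0<\gamma<\min\{1,\mu\kappa\}$.

If $h(-\infty)$ is finite, then $h(t)-\gamma t$ attains its minimum over $(-\infty,0]$ at some $t_1$. Thus $h'(t_1)\le\gamma$, and $k(t):=h(t_1)+\gamma(t-t_1)\le h(t)$ for $t\le t_1$. Lemma \ref{barrier}, applied to $u(t,k(t)-r)$, gives $h'(t_1)\ge\mu\kappa>\gamma$. This is a contradiction.

Now fix $t_1$ and $\lambda<h(t_1)$. The region $\{t\le t_1,\ \lambda<x<h(t)\}$ is bounded. In it, $z=u(t,2\lambda-x)-u(t,x)$ solves a linear equation with bounded coefficients. It vanishes on $x=\lambda$ and is nonnegative on $x=h(t)$. Hence $z\ge0$, and so $u_x(t_1,\lambda)\le0$. Therefore $u(t,x)\le u(t,-\infty)=p(t)$.
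\end{proof}

\begin{proof}[Proof under (H3)]
Suppose that $\gamma=\sup u/p>1$. Then $z=\gamma p-u\ge0$ satisfies
\[
z_t-z_{xx}\ge f(t,x,\gamma p)-f(t,x,u)\ge-Kz .
\]
It is bounded away from zero on the free boundary and far behind it. By Lemma \ref{barrier}, $\inf z>0$. This contradicts the definition of $\gamma$.
\end{proof}

\begin{proof}[Proof under (H2)]
Step 1: The monotone envelope. In $\overline\Omega_h$ define
\[
\uu(t,x)=\inf_{\tau\ge0}u(t+\tau,x).
\]
This function is Lipschitz and nondecreasing in $t$. It is a decreasing limit of minima of finitely many solutions, so
\begin{equation}\label{super}
\uu_t\ge\uu_{xx}+f(x,\uu)\quad\text{in the sense of distributions in }\Omega_h .
\end{equation}
We record three more properties.

(i) $0\le\uu_t\le(u_t)_+$ a.e. Indeed, for $k>0$ we have
\[
\uu(t,x)=\min\Bigl\{\min_{[t,t+k]}u(\cdot,x),\ \uu(t+k,x)\Bigr\},
\]
and so $\uu(t+k,x)-\uu(t,x)\le\int_t^{t+k}(u_t)_+$.

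(ii) There is $\kappa\in(0,1)$ such that $u_t>0$ and $\uu=u$ for $-\kappa\le x-h(t)\le0$. Indeed, $u_t=(h')^2/\mu\ge c_0^2/\mu$ on the free boundary. Hence $u_t>0$ in a strip of some width $\kappa_1$. Behind this strip, $u\ge\delta>0$ by \eqref{lower}. Take $\kappa<\min\{\kappa_1,1\}$ so that $u\le\delta$ in the strip of width $\kappa$.

(iii) The functions $\uu-p$, $\uu_x-p'$ and $\uu_t$ tend to zero uniformly (a.e.) as $x-h(t)\to-\infty$. This follows from Proposition \ref{est}, since $\uu-p=\inf_\tau(u(t+\tau,\cdot)-p)$.

Step 2: An energy inequality. Let $\chi\ge0$ be Lipschitz with compact support in $\Omega_h$. Put
\[
e[w]=\frac12w_x^2-\int_0^wf(x,r)\,dr,\qquad E[w]=\iint\bigl(e[w]\chi_t-w_xw_t\chi_x\bigr).
\]
Write $D_kw=(w(t+k,x)-w(t,x))/k$. For $k>0$ we have $w_xD_kw_x\le D_k(w_x^2/2)$, and the reverse inequality holds for $k<0$.

Test \eqref{super} with $\chi D_k\uu\ge0$, where $k>0$. This gives
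\[
0\le\iint\Bigl[\bigl(\uu_t-f(x,\uu)\bigr)\chi D_k\uu+\chi D_k(\uu_x^2/2)+\uu_x\chi_xD_k\uu\Bigr].
\]
In the second term, move the difference quotient onto $\chi$. Letting $k\downarrow0$, we get $\iint\uu_t^2\chi\ge E[\uu]$. The same computation for the solution $u$, with $k\uparrow0$, gives $\iint u_t^2\chi\le E[u]$. By (i),
\begin{equation}\label{energy}
\iint(u_t)_-^2\,\chi\le E[u]-E[\uu].
\end{equation}

Step 3: Some limit is nondecreasing in time. For $R,T\ge2$, take $\chi=\zeta(t)\rho(x-h(t))$ with trapezoidal cutoffs. Here $\zeta=1$ on $[-2T,-T]$ and $\zeta=0$ outside $[-2T-1,-T+1]$, while $\rho=1$ on $[-R,-\kappa]$ and $\rho=0$ outside $[-R-1,-\kappa/2]$.

In $E[u]-E[\uu]$, the terms containing $\zeta'$ are at most $CR$. The terms containing $\rho'$ vanish on $[-\kappa,-\kappa/2]$ by (ii). On $[-R-1,-R]$ they contribute at most $\omega(R)T$ by (iii), where $\omega(R)\to0$ as $R\to\infty$. With $R=\sqrt T$, \eqref{energy} and (ii) yield
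\[
\int_{-2T}^{-T}\int_{h(t)-\sqrt T}^{h(t)}(u_t)_-^2\,dx\,dt=o(T)\qquad\text{as }T\to\infty .
\]
Subdividing $[-2T,-T]$, we find $t_n\to-\infty$ such that
\[
\int_{t_n-n}^{t_n+n}\int_{h(t)-n}^{h(t)}(u_t)_-^2\,dx\,dt\le\frac1n .
\]
Pass to a subsequence. The limit $\tilde u$ along $(t_n)$ satisfies $\tilde u_t\ge0$. Hence $\tilde u(t,x)\le\tilde u(+\infty,x)=\tilde p(x)$.

Step 4: Return from the limit to $u$. Put $\ell=\pi/\sqrt\eta$ and $\lambda(r)=\lambda_{(r-\ell,r)}$, and define
\[
\beta(t)=\max\Bigl\{\eta^{-1}\lambda(h(t)),\ \theta^{-1}\sup_{x\le h(t)}\bigl(u(t,x)-p(x)\bigr)\Bigr\}\ge0 .
\]
We use the same $c_0,\eta,\theta,\ell$ for every limit of $(u,h)$. The function $\beta$ is continuous. Under passage to a limit along a sequence, its translates converge locally uniformly to the corresponding function of the limit. For $(u,h)$ and each of its limits we claim:
\begin{enumerate}
\item[(a)] if $u\le p$, then $\beta\equiv0$;
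\item[(b)] if $\beta\le1$ on $(-\infty,0]$, then $u\le p$.
\end{enumerate}

Statement (a) follows from Lemma \ref{stable}. For (b), let $\varrho(r)=\sqrt{2/\ell}\,\sin(\pi r/\ell)\mathbf 1_{[0,\ell]}(r)$. Given $\varphi\in H^1_0(-\infty,h(t))$, put $\varphi_r(x)=\varphi(x)\varrho(r-x)$. Then
\[
\iint\varphi_r^2\,dx\,dr=\int\varphi^2,\qquad \iint(\varphi_r')^2\,dx\,dr=\int(\varphi')^2+\eta\int\varphi^2 .
\]
Each $\varphi_r$ is supported in an interval of length $\ell$ to the left of $h(t)$. Hence $\Lambda(t)\le\eta+\sup_{r\le h(t)}\lambda(r)\le2\eta$ for $t\le0$, and \eqref{S} holds. Also $u\le p+\theta$ for $t\le0$. Lemma \ref{MP}, with $w_1=u$, $w_2=p$ and $R=0$, gives $u\le p$ for $t\le0$. The usual comparison principle extends this to $t>0$. This proves (b).

By Step 3 and (a), $\beta(t_n+\cdot)\to0$ locally uniformly. Suppose that $\beta>1$ somewhere. For large $n$ there is then a first time $s_n>t_n$ with $\beta(s_n)=1$, and $s_n-t_n\to\infty$. A limit along $(s_n)$ has $\tilde\beta\le1$ on $(-\infty,0]$ and $\tilde\beta(0)=1$. This contradicts (b) and (a). Thus $\beta\le1$, and (b) gives $u\le p$.
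\end{proof}

\subsection{The Dirichlet problem in $\Omega_h$}

Let $(u,h)$ be as in Proposition \ref{below}. For $s\in\R$, let $U^s$ be the bounded solution of
\[
\left\{
\begin{aligned}
&U_t=U_{xx}+f(t,x,U),&&t>s,\ x<h(t),\\
&U(t,h(t))=0,&&t>s,\\
&U(s,x)=p(s,x),&&x<h(s).
\end{aligned}
\right.
\]
Here $h$ is given and no Stefan condition is imposed. The solution is continuous except at the corner $(s,h(s))$, and $u\le U^s\le p$.

\begin{prop}\label{dirichlet}
$U^s\to u$ pointwise as $s\to-\infty$.
\end{prop}

\begin{proof}
By comparison, $U^s$ decreases as $s$ decreases. Its limit $U$ solves the equation in $\Omega_h$, vanishes on $x=h(t)$, has bounded $C^{1,2}$ norm, and satisfies $u\le U\le p$. We must show that $U\le u$.

Assume (H3). By \eqref{lower}, $\gamma=\sup U/u$ is finite. Suppose that $\gamma>1$. Then $z=\gamma u-U\ge0$ satisfies $z_t\ge z_{xx}-Kz$. Since $z\ge\gamma u-p$, it is bounded away from zero far behind the front. Lemma \ref{barrier} gives $z\ge\kappa\min\{h(t)-x,1\}\ge\kappa'u$ with $\kappa'>0$. This contradicts the definition of $\gamma$.

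Assume (H1) or (H2). For $\xi\ge0$, put $u^\xi(t,x)=u(t,x-\xi)$ in the first case and $u^\xi(t,x)=u(t+\xi,x)$ in the second. This is a solution in $\Omega_h$, and its free boundary lies at least $\min\{1,c_0\}\xi$ to the right of $h$. Choose $R$ such that $u\ge p-\theta$ for $x\le h(t)-R$. Then every $u^\xi$ has the same property.

By Lemma \ref{stable}, we may use Lemma \ref{MP}. For large $\xi$ we have $u^\xi\ge p-\theta$ in all of $\Omega_h$, so that lemma gives $U\le u^\xi$. Let
\[
\xi^*=\inf\{\xi\ge0:\ U\le u^{\xi'}\text{ in }\Omega_h\text{ for all }\xi'\ge\xi\},
\]
and suppose that $\xi^*>0$. By \eqref{lower}, $u^{\xi^*}-U\ge0$ has a positive infimum on $x=h(t)$. By Lemma \ref{barrier}, it has a positive infimum on the strip $-R\le x-h(t)\le0$. As $u$ is Lipschitz, $U\le u^\xi$ on this strip for all $\xi$ near $\xi^*$. Lemma \ref{MP} extends this inequality to $x\le h(t)-R$. This contradicts the definition of $\xi^*$. Hence $\xi^*=0$ and $U\le u$.
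\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The bound $u<p$, and boundedness under (H1), are given by Proposition \ref{below}. Let $(u_1,h_1)$ and $(u_2,h_2)$ be two bounded waves, extended by zero.

Step 1: At each time, $u_1-u_2$ does not change sign. Otherwise, after relabeling, there are $t_0$ and $x_1<x_2$ such that
\[
u_1(t_0,x_1)>u_2(t_0,x_1),\qquad u_1(t_0,x_2)<u_2(t_0,x_2).
\]
In particular, $x_2<h_2(t_0)$. Let $U^s$ be associated with $(u_2,h_2)$. By Proposition \ref{dirichlet}, we can fix $s<t_0$ such that
\begin{equation}\label{contra}
U^s(t_0,x_1)<u_1(t_0,x_1).
\end{equation}

By Lemma \ref{nodal}, there is a path $\Gamma$ in $S=[s,t_0]\times\R$ from $(t_0,x_2)$ to $\{t=s\}$ on which $u_2>u_1$. It lies in $\Omega_{h_2}$. Since $x_1<x_2$, the Jordan curve theorem shows that $\Gamma$ separates $(t_0,x_1)$ from $\{x\ge h_2(t)\}$ in $S$. So the component $\mathcal O$ of $S\setminus\Gamma$ which contains $(t_0,x_1)$ has its closure in $\Omega_{h_2}$.

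On $\Gamma$ we have $u_1<u_2\le U^s$. At $t=s$ we have $u_1\le p=U^s$. Where $u_1>U^s$, both functions solve the equation classically. The maximum principle gives $u_1\le U^s$ in $\mathcal O$, contradicting \eqref{contra}.

Step 2: Strict ordering. After relabeling, Step 1 gives $u_1\le u_2$ at a sequence of times tending to $-\infty$. By Lemma \ref{nodal}, $u_1\le u_2$ everywhere, and so $h_1\le h_2$.

Suppose that $h_1(t_0)=h_2(t_0)$. Then $h_1'(t_0)=h_2'(t_0)$. So $u_2-u_1$ and its $x$-derivative both vanish at $(t_0,h_1(t_0))$. Hopf's lemma and the strong maximum principle give $u_1=u_2$ and $h_1=h_2$ for $t\le t_0$. By Lemma \ref{nodal}, the waves coincide for all time. For distinct waves we therefore have $h_1<h_2$, and then $u_1<u_2$ in $\overline\Omega_{h_1}$ by the strong maximum principle.

Step 3: Translations. Under (H1), translations in $x$ preserve the class of waves, and one of them makes two given free boundaries meet. Under (H2) the same holds for translations in $t$, because $h(\R)=\R$. This gives uniqueness up to translation. Comparing a wave with its own translates gives strict monotonicity.
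\end{proof}

\section{Proof of Theorems \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T2}]
In case (1), $u(t+\tau,x+h(\tau)-h(0))$ is a wave through $(0,h(0))$ for every $\tau$. By Theorem \ref{T1} it equals $u$. Hence $v$ and $h'$ are independent of $t$. Uniqueness of $(c,q)$ also follows from Theorem \ref{T1}.

For (2) and (3), suppose that $\sigma_{t_n,h(t_n)}(f,p)-\sigma_{s_n,h(s_n)}(f,p)\to0$ uniformly on $\R^2\times[0,M]$ for every $M$. Along a common subsequence, the limits along $(t_n)$ and $(s_n)$ solve the same equation, connect the same states and pass through the origin. By Theorem \ref{T1} they coincide. Since the convergence as $y\to-\infty$ is uniform, we obtain
\[
\|v(t_n,\cdot)-v(s_n,\cdot)\|_\infty+|h'(t_n)-h'(s_n)|\to0 .
\]

Let $t_n$ be arbitrary, and let $\tau_n$ be any common $1/n$-almost period of $p$ and $f|_{u\le n}$. Take $s_n=t_n+\tau_n$ in case (2), and $h(s_n)=h(t_n)+\tau_n$ in case (3). We conclude that, for each $\eps>0$ and all large $n$, every such $\tau_n$ is an $\eps$-almost period of the functions in the statement. These almost periods form a relatively dense set. In the periodic case, take $\tau_n$ equal to the period.
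\end{proof}

Now let $f$ be monostable. We may assume that $A\le0$. Choose $\eps_0\in(0,M)$ such that $f\ge(m+A')u$ for $0\le u\le\eps_0$. Every $g\in\mathcal H(f)$ is monostable with the same constants.

The Cauchy problem with value $M$ at time $-n$ has a solution between $\eps_0e^{A}$ and $M$. Letting $n\to\infty$ produces $p_f$, and likewise $p_g$. By (M2), the map $g\mapsto p_g$ commutes with translations and is continuous for locally uniform convergence. In particular, $p_f$ is independent of $x$, or of $t$, when $f$ is.

Put $\ell=\pi/\sqrt m$ and $\psi(r)=\sin^2(\sqrt m\,r/2)$. For $b\ge0$,
\begin{equation}\label{psi}
\psi''-b|\psi'|+m\psi=\frac m2-\frac{b\sqrt m}2|\sin(\sqrt m\,r)|\ge\frac{\sqrt m}2(\sqrt m-b).
\end{equation}

\begin{lemma}\label{persist}
Let a solution satisfy \eqref{apriori} for $s-\tau\le t\le T$, where $\tau>0$, and let $h'(s)\ge b>0$. Then
\[
v(t,y)\ge\eps\qquad\text{for }s\le t\le T,\quad-\ell-\sqrt m\,(t-s)\le y\le-\ell .
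\]
Here $\eps>0$ depends only on $b$, $\tau$, $\mu$ and the constants in \eqref{apriori}, (F), (M1).
\end{lemma}

\begin{proof}
We may assume that $b\le\sqrt m$. Let $t\ge s$ and $h'(t)\ge b$. By \eqref{apriori}, $v\ge b|y|/(4\mu)$ on a rectangle $[t-\tau',t]\times[-\kappa,0]$ of uniform size. Harnack's inequality then gives a uniform $\delta>0$ such that
\begin{equation}\label{fast}
v(t,y)\ge\delta|y|\ \text{ on }[-2\ell,0]\qquad\text{whenever }t\ge s\text{ and }h'(t)\ge b .
\end{equation}

Let $\vartheta$ equal $0$ on $(-\infty,0]$, $\psi$ on $[0,\ell]$, and $1$ on $[\ell,\infty)$. For $t\ge s$ define the $C^{1,1}$ function
\[
\Theta(t,y)=\vartheta(-y)\,\vartheta\bigl(y+2\ell+\sqrt m\,(t-s)\bigr).
\]
At each point, at least one factor equals $1$. By \eqref{psi} and $h'\ge0$, the inequality
\[
\Theta_t\le\Theta_{yy}+h'\Theta_y+m\Theta
\]
holds a.e.\ for $y\le-\ell$. It also holds for $y>-\ell$ at times when $h'\le\sqrt m$.

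Choose $\eps_1\le\eps_0$ with $\eps_1\vartheta(r)\le\delta r$ for $r\ge0$. By \eqref{fast}, each point where $v<\eps_1e^A\Theta$ has $y<-2\ell$ or $h'(t)<b$. On this set, therefore, $\eps_1e^A\Theta$ is a lower solution of $w_t=w_{yy}+h'w_y+(m+A')w$, while $v$ is an upper solution. By \eqref{fast} again, the set misses $t=s$. The maximum principle gives $v\ge\eps_1e^A\Theta$.
\end{proof}

\begin{lemma}\label{tail}
A bounded entire solution with $v\ge\eps>0$ for $y\le-\ell$ is a transition semi-wave connecting $p_f$ and $0$.
\end{lemma}

\begin{proof}
Let $x_n-h(t_n)\to-\infty$, and translate $(t_n,x_n)$ to the origin. Along a subsequence, $f$ converges to some $g\in\mathcal H(f)$. Since $h$ is Lipschitz, $u$ converges to a bounded solution in $\R^2$ which is at least $\eps$. By (M2), both $u$ and $p_f$ converge to $p_g$. So $(u-p_f)(t_n,x_n)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
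(1) We may take the point to be the origin. Fix $N\ge\sqrt K$ and put $B=2\mu MN$. For $b\in C([-n,n])$ with $0\le b\le B$, set $h(t)=\int_0^tb$ and solve
\[
v_t=v_{yy}+bv_y+f(t,h(t)+y,v),\quad v(t,0)=0,\quad v(-n,\cdot)=\bar v_N .
\]
Here $\bar v_N$ is given by \eqref{vbar}. As in Proposition \ref{est}, $0\le v\le\bar v_N$. So $\mathcal Tb=-\mu v_y(\cdot,0)$ takes values in $[0,B]$.

The $L^q$ estimates bound $v_y$ in $C^{\alpha/2,\alpha}$ up to $t=-n$, uniformly in $b$ and $n$. Thus $\mathcal T$ is compact, and it is continuous by uniqueness for this problem. Schauder's fixed point theorem gives a solution $(u_n,h_n)$ on $[-n,n]$ with $h_n(0)=0$.

We have $h_n'(-n)=B$. Hence $h_n'(-n+2\tau)\ge B/2$ for some $\tau>0$ independent of $n$. Apply Lemma \ref{persist} with $s=-n+2\tau$, and let $n\to\infty$ along a subsequence. We obtain an entire solution through the origin with
\begin{equation}\label{unif}
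v\le M,\qquad v\ge\eps\ \text{ for }y\le-\ell ,
\end{equation}
where $\eps$ depends only on $N$, $\mu$ and the constants in (F), (M1). Lemma \ref{tail} completes the proof of (1).

(2) Necessity follows from \eqref{lower}. If $\limsup_{t\to-\infty}h'>0$, we let $s\to-\infty$ in Lemma \ref{persist} and apply Lemma \ref{tail}. It remains to show that $h(-\infty)$ is finite when $h'\to0$ as $t\to-\infty$.

In that case, every limit of $v(t_n+\cdot,\cdot)$ with $t_n\to-\infty$ has $v_y(\cdot,0)=0$, and so vanishes by Hopf's lemma. For all sufficiently negative $t$ we thus have $v\le\eps_0$ on $[-2\ell,0]$ and $h'\le\sqrt m/2$. Put $I(t)=\int_{-2\ell}^0v\psi\,dy$. Both $\psi$ and $\psi'$ vanish at the endpoints, so \eqref{psi} gives
\[
I'\ge\int_{-2\ell}^0v\bigl(\psi''-h'\psi'+(m+A')\psi\bigr)dy\ge\Bigl(\frac m4+A'\Bigr)I .
\]
Hence $I(t)\le Ce^{mt/4}$ near $-\infty$. On the other hand, $v\ge h'|y|/\mu-Cy^2$ implies $(h')^5\le CI$. So $h'$ is integrable near $-\infty$, as required.

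(3) Theorem \ref{T1} applies to $(g,p_g)$ for each $g\in\mathcal H(f)$. Let $\Psi(g)$ be the profile at time $0$ of its unique wave through the origin. The formulas for $v$ and $h'$ follow by translation. If $g_n\to g$, every limit of the corresponding waves satisfies \eqref{unif}. By Lemma \ref{tail}, it is the wave of $g$ through the origin. So $\Psi$ is continuous.

Consider a bounded solution for $t>0$. After enlarging the constants in \eqref{vbar}, we have $v(1,\cdot)\le\bar v_N$. So \eqref{apriori} holds for $t\ge2$, and Lemma \ref{persist} applies with $s=3$. Let $t_n\to+\infty$ and $\sigma_{t_n,h(t_n)}f\to g$. By Lemma \ref{tail}, every limit of the translated solutions is the wave of $g$ through the origin. Thus both $v(t_n,\cdot)$ and $\Psi(\sigma_{t_n,h(t_n)}f)$ tend to $\Psi(g)$.

(4) Let $h_\xi$ be the free boundary through $(0,\xi)$, and put $P(\xi)=h_\xi(T)$. The map $P$ is strictly increasing by Theorem \ref{T1}, and onto by (1). By uniqueness, $P(\xi+L)=P(\xi)+L$ and $h_\xi(nT)=P^n(\xi)$ for $n\in\mathbb Z$. So $P$ is the lift of a circle homeomorphism.

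Poincar\'e's theory \cite[Chapter 11]{KH} gives a number $c$ such that $|P^n(\xi)-\xi-ncT|\le L$ for all $n$ and $\xi$. If $cT/L=j/k$, it also gives a point $\xi$ with $P^k(\xi)=\xi+jL$. The assertions now follow from \eqref{apriori}, \eqref{lower} and uniqueness.
\end{proof}

\section{Two examples}

The first example shows that Theorem \ref{T1} needs a structural assumption such as (H1), (H2) or (H3).

\begin{example}
There is a smooth monostable $f(t,x,u)$, equal to $u(1-u)$ near $u=0$ and near $u=1$, for which two bounded transition semi-waves connecting $1$ and $0$ are not ordered. Moreover, two distinct such waves pass through the same point.
\end{example}

\begin{proof}
Let $(c,q)$ be the semi-wave of $f_0(u)=u(1-u)$, so that $q'>0$. For small $d>0$, let $Q_0$ solve
\[
Q_0''-cQ_0'+f_0(Q_0)=0,\qquad Q_0(2)=q(2),\quad Q_0'(2)=q'(2)-d .
\]
On $[1,3]$, $(Q_0-q)/d$ converges in $C^2$ as $d\to0$ to a solution of the linearized equation with a simple zero at $2$. That equation has the positive solution $q'$, so by Sturm's theorem there is no other zero. Hence $Q_0>q$ on $[1,2)$ and $Q_0<q$ on $(2,3]$.

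Define $Q(z)$ to be $q(z+d)$ on $[-d,1]$, $Q_0(z)$ on $[\frac32,\frac52]$, and $q(z-d)$ on $[3,\infty)$. On the two remaining intervals, use smooth convex combinations of the adjacent pieces. The residual $r=-(Q''-cQ'+f_0(Q))$ is $O(d)$. It is supported in these two intervals, where $Q\ne q$.

Let $\chi\in C_c^\infty(-1,1)$ satisfy $0\le\chi\le1$ and $\chi(0)=1$. For $\delta>0$ small, put
\[
f(t,x,u)=f_0(u)+r(z)\,\chi\bigl((u-Q(z))/\delta\bigr),\qquad z=ct-x ,
\]
with the last term equal to zero off the support of $r$. Then $u_1=q(ct-x)$ and $u_2=Q(ct-x)$ are both transition semi-waves. At each time, $u_2-u_1$ is negative far to the left and positive near the free boundaries. For small $d$ we have $f\ge f_0/2$ on $[0,1]$, and $f=f_0$ for $u$ near $0$, near $1$ and above $1$. Comparison with ordinary differential equations gives (M2).

Now construct a wave $u_3$ through $(0,d)$ as in Theorem \ref{T3}(1), with $M=2$ and $N$ large. Denote the approximating solutions by $w_n$. At a time $s$ slightly greater than $-n$, we have $\partial_xw_n<-\sup|q'|$ wherever $0<w_n\le1$. So at time $s$ there are no $x_1<x_2$ with $w_n<u_1$ at $x_1$ and $w_n>u_1$ at $x_2$.

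The same holds at time $0$. Otherwise Lemma \ref{nodal} would give two disjoint paths back to time $s$, whose endpoints keep their order. The property passes to the limit $u_3$, but it fails for $u_2$. So $u_3\ne u_2$, although both pass through $(0,d)$.
\end{proof}

The second example explains the form of Theorem \ref{T3}(3). In a space-time periodic medium, recurrence need not hold along an individual wave.

\begin{example}
For suitable $c,\eps>0$, the equation with
\[
f=u\bigl(2+\sin(\eps(x-ct))-u\bigr)
\]
has a transition semi-wave for which $h'$ is almost periodic neither as a function of $t$ nor as a function of $h$.
\end{example}

\begin{proof}
Let $(c_a,q_a)$ be the semi-wave of $u(a-u)$, and write $q_a'=P_a(q_a)$. We claim that $c_1\ne c_3$. Otherwise $D=P_1^2-P_3^2$ would satisfy
\[
D(0)=0,\qquad D'(q)=\frac{2c_1D}{P_1+P_3}+4q\quad\text{on }(0,1).
\]
This gives $D(1)>0$, contradicting $P_1(1)=0$. Choose $c$ strictly between $c_1$ and $c_3$.

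In Theorem \ref{T3}(3) we have $G(\tau,\xi)=G_\eps(\xi-c\tau)$, with $G_\eps$ continuous and periodic. The bounds \eqref{unif} are uniform for $\eps\le1$. So, as in the proof that $\Psi$ is continuous, $G_\eps(\pi/2\eps)\to c_3$ and $G_\eps(-\pi/2\eps)\to c_1$ as $\eps\to0$. Hence $G_\eps-c$ changes sign when $\eps$ is small.

Take a wave with $G_\eps(h(0))>c$. The function $k(t)=h(t)-ct$ solves $k'=G_\eps(k)-c$, so it is monotone and nonconstant. It is trapped between two points where $G_\eps<c$. Therefore $h'(t)\to c$ as $t\to\pm\infty$, while $h'(0)>c$.
\end{proof}

\end{document}
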